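\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\title[The rarest quarter-turn link pattern]{On quarter-turn symmetric
FPL configurations with the rarest link pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification:} Primary 05A15;
Secondary 05B45, 15A15}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Duchon's theorem on
fully-packed loop (FPL) configurations with exact or approximate
quarter-turn symmetry: those with the conjecturally rarest link
pattern are in bijection with rhombus tilings having sixfold symmetry,
and they number $A(n)^2$ or $A(n)A(n+1)$, where $A(n)$ counts
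alternating-sign matrices. Both numbers are Pfaffians of one
antisymmetrized Pascal matrix. A single null vector, checked by
splitting an integral in two, evaluates both.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns fully-packed loop configurations that a quarter
turn leaves unchanged, or changes only in the central square of the
grid. Following Razumov and Stroganov~\cite{RS} and de~Gier~\cite{deG},
Duchon~\cite{Duc} conjectured a formula for the number of such
configurations with any given link pattern. He proved it for the
pattern expected to be the rarest, by a bijection with plane
partitions. Our purpose is to give a simpler proof of that result.

Duchon's bijection relies on a fixed-edge lemma from~\cite{CKLN}. For
the enumeration he quotes, in one parity, the number of cyclically
symmetric self-complementary plane partitions, first obtained by
Kuperberg~\cite{Kup94}. In the other parity he applies an extension of
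Ciucu's factorization theorem~\cite{Ciu97}, passes from weighted
tilings to lattice paths, and specializes a two-parameter determinant
evaluation~\cite[Theorem~40]{Kra}. The simplest proof of Kuperberg's
formula known to us, due to Ciucu and
Krattenthaler~\cite{Ciu99,CiuKra}, has the same three steps, the
determinant being evaluated by Amdeberhan's condensation argument.
Later work goes much further, at the cost of longer proofs: Cantini
and Sportiello~\cite{CS11,CS12} established the Razumov--Stroganov
correspondence on a family of domains that covers quarter-turn
symmetry, and Aval and Duchon~\cite{AD} counted all the almost
invariant configurations.

The proof below treats the two parities together. It needs no
factorization theorem, no auxiliary family of determinants and no
previous count of plane partitions. Apart from linear algebra and
Euler's beta integral, it uses only the Lindstr\"om--Gessel--Viennot
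lemma. The bijection is Duchon's, which we justify directly, and the
count follows from one identity for a null vector of a skew-symmetric
matrix. That vector is not new either: Casper~\cite{Cas} found it, as
an eigenvector of the symmetric Pascal matrix, by solving a
third-order differential equation. What we add is its use in the
enumeration and a verification in a few lines.

Sections~\ref{sec:fpl} and~\ref{sec:qt} contain the definitions and
Duchon's conjectured formula. The theorems are stated and proved in
Section~\ref{sec:rare}, and Section~\ref{sec:comments} relates the
argument to earlier ones.

\section{Loop configurations and their link patterns}
\label{sec:fpl}

\subsection{Configurations}

Give the vertices of the $N\times N$ grid matrix coordinates $(i,j)$,
$0\le i,j<N$. There are $4N$ boundary edges leaving the grid. Going
around, select every second one, starting with the edge to the left of
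$(0,0)$. An \emph{FPL of size $N$} is a set of edges that meets each
vertex exactly twice and whose boundary edges are exactly the selected
ones. It is made of $N$ disjoint paths, and possibly closed loops.

FPLs of size $n$ correspond to alternating-sign matrices, whose number
is $A(n)=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ \cite{Zei,Kup96}. We only
use this product as a definition, in the form
\begin{equation}\label{eq:ratio}
  A(0)=1,\qquad \frac{A(n+1)}{A(n)}=\frac{n!\,(3n+1)!}{(2n)!\,(2n+1)!}.
\end{equation}

Let $\rho(i,j)=(N-1-j,i)$ be the counterclockwise quarter turn. An FPL
$f$ is an \emph{HTFPL} if $\rho^2f=f$. If $N=4n$, it is a \emph{QTFPL}
if $\rho f=f$. If $N=4n+2$, it is a \emph{qQTFPL} if $f$ and $\rho f$
differ exactly in the four edges of the central square, the two
horizontal ones belonging to $f$.

\subsection{Link patterns}

Number the selected boundary edges, or \emph{endpoints}, from $1$ to
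$2N$, counterclockwise from the top of the left side. The paths of an
FPL pair them without crossings. For an HTFPL this pairing is
determined by a word of length $N$, called its \emph{link pattern}. If
$i\le N$ is paired with $j$, the $i$-th letter is $a$ when $i<j<i+N$,
is $c$ when $j=i+N$, and is $b$ otherwise. The number of HTFPLs of
size $N$ with link pattern $w$ is written $A_{\HT}(N;w)$.

\section{Link patterns under quarter-turn symmetry}
\label{sec:qt}

A QTFPL or qQTFPL of size $2k$ is in particular an HTFPL. Keep the
first $k$ letters of its word, which belong to the endpoints on the
left side, and replace a letter by $c$ if its path uses an edge of the
central square. (In a QTFPL no path does.) The resulting word is the
\emph{link pattern} of the QTFPL or qQTFPL. Let
$\mathcal A_{\QT}(2k;w)$ be the set of these configurations with link
pattern $w$, and $A_{\QT}(2k;w)$ its cardinality. The two conjectures
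of~\cite{Duc} on link patterns can be written together as
\begin{equation}\label{eq:conj}
  A_{\QT}(2k;w)=A_{\HT}(k;w)\,A(\lfloor k/2\rfloor)\,A(\lceil k/2\rceil).
\end{equation}

\section{The rarest link pattern}
\label{sec:rare}

Put $w_{2n}=b^na^n$ and $w_{2n+1}=b^nca^n$. Let $H_k$ be the regular
hexagon of side $k$, with its central unit hexagon removed when $k$ is
odd. Let $\mathcal P_k$ be the set of tilings of $H_k$ by unit rhombi
that are invariant under rotation by 60 degrees, and let
$p_k=|\mathcal P_k|$, with $p_0=p_1=1$. For even $k$ these tilings are
the cyclically symmetric self-complementary plane partitions
(CSSCPPs) of size $k$; for odd $k$ they are the qCSSCPPs
of~\cite{Duc}. We prove the two theorems of~\cite{Duc}, together with
the formula for $p_{2n}$ that is quoted there.

\begin{theorem}\label{th:bij}
For every $k\ge1$, the sets $\mathcal A_{\QT}(2k;w_k)$ and
$\mathcal P_k$ are in bijection.
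\end{theorem}

\begin{theorem}\label{th:count}
For every $n\ge0$, we have $p_{2n}=A(n)^2$ and $p_{2n+1}=A(n)A(n+1)$.
\end{theorem}

\begin{corollary}\label{cor}
Formula~\eqref{eq:conj} holds for $w=w_k$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
The grid of size $2k$ consists of concentric square rings, numbered
from $r=0$ (the central square) to $r=k-1$. The left side of ring $r$
has, from top to bottom, the vertices
\[
  v(r,m)=(k-1-r+m,\;k-1-r),\qquad 0\le m\le 2r+1,
\]
and $v(r,2r+1)=\rho\,v(r,0)$. Let $e(r,m)$ be the edge going left from
$v(r,m)$. It is a boundary edge if $r=k-1$, and otherwise leads to
$v(r+1,m+1)$. Let $F$ consist of the edges $e(r,m)$ with $m$ even and
their rotations (Figure~\ref{fig}). The boundary edges in $F$ are the
selected ones. Each vertex meets $F$ exactly once: for $m\le2r$, the
edge at $v(r,m)$ is $e(r,m)$ if $m$ is even and $e(r-1,m-1)$ if $m$ is
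odd. Let $f$ be a QTFPL or qQTFPL of size $2k$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.45,baseline={(0,0)}]
  \foreach \z in {-3.5,-2.5,-1.5,-0.5,0.5,1.5,2.5,3.5}
    {\draw[gray] (\z,-3.5)--(\z,3.5) (-3.5,\z)--(3.5,\z);}
  \foreach \ang in {0,90,180,270}{\begin{scope}[rotate=\ang]
    \foreach \x/\y in {-0.5/0.5,-1.5/1.5,-1.5/-0.5,-2.5/2.5,-2.5/0.5,
      -2.5/-1.5,-3.5/3.5,-3.5/1.5,-3.5/-0.5,-3.5/-2.5}
      {\draw[line width=1.8pt] (\x,\y)--++(-1,0);}
  \end{scope}}
  \foreach \x/\y in {-0.5/-0.5,-1.5/0.5,-1.5/-1.5,-2.5/1.5,-2.5/-0.5,
    -2.5/-2.5,-3.5/2.5,-3.5/0.5,-3.5/-1.5,-3.5/-3.5}
    {\fill (\x,\y) circle (0.17);}
  \foreach \x/\y in {-1.5/-0.5,-2.5/0.5,-2.5/-1.5,-3.5/1.5,-3.5/-0.5,
    -3.5/-2.5}{\draw[fill=white] (\x,\y) circle (0.17);}
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=0.65,baseline={(0,-1)}]
  \foreach \z in {1,2,3}{\draw (-\z,-\z)--(\z,-\z);
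    \draw[dashed] (-\z,-\z)--++(-0.9,0) (\z,-\z)--++(0.9,0);}
  \foreach \x/\y in {0/0,-1/-1,1/-1,-2/-2,0/-2,2/-2}
    {\draw (\x,\y)--++(0,-1);}
  \foreach \x/\y in {0/0,-1/-1,1/-1,-2/-2,0/-2,2/-2,-3/-3,-1/-3,1/-3,3/-3}
    {\fill (\x,\y) circle (0.12);}
  \foreach \x/\y in {0/-1,-1/-2,1/-2,-2/-3,0/-3,2/-3}
    {\draw[fill=white] (\x,\y) circle (0.12);}
\end{tikzpicture}
\caption{For $k=4$: the set $F$ in bold (left) and the graph $G_k$
(right). Marked vertices are black when $m$ is odd. The two dashed
half-edges of a row form its seam edge.}
\label{fig}
\end{figure}

\step{If $f$ has link pattern $w_k$, then $F\subseteq f$}
No path has both ends on the left side, since they would carry the
letters $a$ then $b$, or $c$ twice. We show that $e(r,m)\in f$ for
even $m$ by descending induction on $r$, starting from the boundary
condition. Suppose this holds from ring $r$ outwards, but
$e(r-1,m-1)\notin f$ for some odd $m<2r+1$. Leave $v(r,m)$ along
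either of its two edges in $f$. This step goes up, down or left, to a
vertex $v(r',m')$ with $r'\ge r$ and $m'$ even, so the next edge is
$e(r',m')$. Either we exit on the left side, or we arrive from the
right at $v(r'+1,m'+1)$. This is again a non-corner vertex of odd
index that must be left upwards, downwards or leftwards, and the
argument repeats further out. Thus $v(r,m)$ lies on a path with both
ends on the left side, a contradiction. Rotation gives the rest
of~$F$.

\step{If $F\subseteq f$, then $f$ has link pattern $w_k$}
The edges of a path are alternately in and out of $F$, the first and
last being in $F$, so the path has an even number of vertices. The
endpoints on the left and right sides are attached to vertices with
$i+j$ even, the others to vertices with $i+j$ odd. Hence each path
from the left side ends on the top or bottom side. If it uses no
central edge, its letter is $b$ or $a$ accordingly, and $\rho$ maps
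the paths of the first kind bijectively to those of the second. Such a
path cuts off a corner region, which is disjoint from its image under
$\rho^2$ and therefore does not contain the center. As paths do not
cross, the link pattern is $b^\alpha c^\gamma a^\alpha$ with
$2\alpha+\gamma=k$. Here $\gamma=0$ for a QTFPL, and $\gamma\le2$ for
a qQTFPL, which has two central edges. So the link pattern is $w_k$.

\step{The common quotient}
The FPLs containing $F$ are the sets $F\cup\mu$, where $\mu$ is a
perfect matching of the grid by internal edges outside $F$. These
edges are the ring edges and the rotations of the $e(r,m)$ with $m$
odd and $r<k-1$. We obtain a QTFPL when $\mu$ is $\rho$-invariant,
which excludes the central edges. We obtain a qQTFPL when $\mu$ covers
ring~$0$ by its two horizontal edges and is invariant elsewhere. Put
\[
  I_{2n}=\{0,\dots,2n-1\},\qquad I_{2n+1}=\{1,\dots,2n\}.
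\]
Passing to $\rho$-orbits identifies $\mathcal A_{\QT}(2k;w_k)$ with
the perfect matchings of the graph $G_k$ whose vertices are the
$(r,m)$ with $r\in I_k$ and $1\le m\le2r+1$, and whose edges are
\[
  (r,m)\sim(r,m+1),\qquad (r,m)\sim(r+1,m+1)\quad(m\text{ odd}),
\]
together with the \emph{seam edges} $(r,2r+1)\sim(r,1)$ for $r\ge1$.

Now cut the hexagon into six equilateral triangles meeting at its
center. In each, row $r$ (counted from the center) has $2r+1$ unit
triangles, which we label $(r,1),\dots,(r,2r+1)$ counterclockwise.
The six rows with $r=0$ form the central unit hexagon. The adjacencies
between unit triangles are those just listed, seam edges crossing from
one sector to the next. (A rhombus joining two triangles of row~$0$
would overlap its own rotation.) So $\mathcal P_k$ is also identified
with the perfect matchings of $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
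Let $k=2n$ or $2n+1$, so that $|I_k|=2n$. We count the perfect
matchings of $G_k$.

\step{A sum of minors}
Let $S\subseteq I_k$ be the set of rows whose seam edge is used, and
$\bar S=I_k\setminus S$. Write $[r,s]$ for the vertex $(r,2s+1)$,
$0\le s\le r$. Whenever $[r,s]$ is matched with $(r',2s+2)$, where
$r'=r$ or $r+1$, draw an arrow from $[r,s]$ to $[r',s+1]$. For
$s\ge1$, the vertex $[r,s]$ receives an arrow exactly when it is not
matched with $(r,2s)$, that is, when it sends an arrow or is covered
by a seam edge. The arrows therefore form disjoint paths from the
vertices $[i,0]$, $i\in\bar S$, to the vertices $[j,j]$, $j\in S$. In
particular $|S|=n$. Conversely, any such family of paths comes from
exactly one matching, in which each $[r,s]$ with $s\ge1$ that lies on
no path is matched with $(r,2s)$.

There are $\binom ji$ paths from $[i,0]$ to $[j,j]$, and disjoint paths
must join starting points to end points in increasing order. In this
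situation the Lindstr\"om--Gessel--Viennot lemma~\cite{Lin,GV} says
that the number of disjoint families is the determinant of the matrix
of path counts. Thus
\begin{equation}\label{eq:minors}
  p_k=\sum_{S\subseteq I_k,\ |S|=n}
  \det\left(\binom ji\right)_{i\in\bar S,\ j\in S}.
\end{equation}
(Row $0$ has no seam edge, but a term with $0\in S$ has a zero
column.)

\step{A Pfaffian}
For $i,j\ge0$ let $M_{ij}=(-1)^i\binom ji$, and let $K=M-M^T$. In the
exterior algebra on generators $\xi_i$, $i\in I_k$, consider
\[
  \omega=\sum_{i<j}K_{ij}\,\xi_i\wedge\xi_j
        =\sum_j\Bigl(\sum_iM_{ij}\,\xi_i\Bigr)\wedge\xi_j .
\]
By the first expression, $\omega^n/n!$ is $\Pf(K_{ij})_{i,j\in I_k}$
times the ordered product of the $\xi_i$. By the second, with
$\bar S=\{i_1<\dots<i_n\}$ and $S=\{j_1<\dots<j_n\}$,
\[
  \frac{\omega^n}{n!}=\sum_S\det(M_{ij})_{i\in\bar S,\,j\in S}\;
  \xi_{i_1}\wedge\xi_{j_1}\wedge\dots\wedge\xi_{i_n}\wedge\xi_{j_n}.
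\]
Up to a sign independent of $S$, sorting the last product costs
$(-1)^{i_1+\dots+i_n}$, since exchanging two consecutive integers
between $S$ and $\bar S$ changes both signs. This cancels the signs in
$M$, so the Pfaffian is $\pm p_k$ by~\eqref{eq:minors}.

Identify polynomials and power series in $x$ with their columns of
coefficients. For polynomials $u_1,\dots,u_{2n}$, let
$\Pf(u_1,\dots,u_{2n})$ be the Pfaffian of the matrix
$(u_i^TKu_j)$; it is multilinear and alternating in the $u_i$. We have
shown that
\begin{equation}\label{eq:pf}
  p_{2n}=|\Pf(1,x,\dots,x^{2n-1})|,\qquad
  p_{2n+1}=|\Pf(x,\dots,x^{2n})|.
\end{equation}

\step{A null vector}
Put $y=1-x$. The binomial theorem gives $Mx^j=y^j$ and
$M^Tx^j=(-x)^j/y^{j+1}$, so $Ku=u(y)-y^{-1}u(-x/y)$ for every
polynomial $u$. Define
\[
  g(x)=\int_0^1\bigl(t(1-t)(1-xt)\bigr)^n\,dt,\qquad q(x)=g(x)\,g(1-x).
\]
The substitution $t\mapsto1-t$ shows that $g(x)=y^ng(-x/y)$. As
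$1+x/y=1/y$, we get
\[
  Kq=g(x)\bigl(g(y)-y^{-n-1}g(1/y)\bigr).
\]
Now integrate $\varphi(t)=\bigl(t(1-t)(1-yt)\bigr)^n$ between the
points $0$, $1$ and $1/y$. With the substitutions $t=\tau/y$ in the
second integral and $t=(1-x\tau)/y$ in the third,
\[
  \int_0^1\varphi=g(y),\qquad
  \int_0^{1/y}\varphi=\frac{g(1/y)}{y^{n+1}},\qquad
  \int_1^{1/y}\varphi=(-1)^n\Bigl(\frac xy\Bigr)^{2n+1}g(x).
\]
The first and third integrals add up to the second, and so
\begin{equation}\label{eq:key}
  Kq=(-1)^{n+1}\Bigl(\frac{x}{1-x}\Bigr)^{2n+1}g(x)^2.
\end{equation}
In particular $(x^i)^TKq$ is $0$ for $i\le2n$, and is $\pm g(0)^2$ for
$i=2n+1$.

\step{The recurrence}
The polynomial $g$ has degree $n$ and leading coefficient
$(-1)^n\int_0^1t^{2n}(1-t)^n\,dt=(-1)^ng(1)$. Hence $q$ has degree
$2n$, leading coefficient $q_{2n}=\pm g(1)^2$, and constant term
$q_0=g(0)g(1)$. By multilinearity,
\begin{align*}
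  \Pf(1,\dots,x^{2n-1},q,x^{2n+1})&=q_{2n}\Pf(1,\dots,x^{2n+1}),\\
  \Pf(x,\dots,x^{2n-1},q)&=q_{2n}\Pf(x,\dots,x^{2n})
      -q_0\Pf(1,\dots,x^{2n-1}),
\end{align*}
the second line being for $n\ge1$. Expand the left-hand sides along
the row of $q$. By~\eqref{eq:key}, the first is
$\pm g(0)^2\Pf(1,\dots,x^{2n-1})$ and the second is $0$. With
\eqref{eq:pf}, this gives
\[
  p_{2n+2}=\Bigl(\frac{g(0)}{g(1)}\Bigr)^2p_{2n},\qquad
  p_{2n+1}=\frac{g(0)}{g(1)}\,p_{2n}.
\]
Finally, $g(0)=n!^2/(2n+1)!$ and $g(1)=n!\,(2n)!/(3n+1)!$ are beta
integrals, so $g(0)/g(1)=A(n+1)/A(n)$ by~\eqref{eq:ratio}. Since
$p_0=p_1=1$, the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It remains to check the well-known fact that $A_{\HT}(k;w_k)=1$. In
size $k$, the word $w_k$ encodes the pairing of $i$ with $2k+1-i$. This
is the only noncrossing pairing of the first $k$ endpoints with the
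last $k$. Let $D_d$ be the diagonal $j-i=d$, which has $k-|d|$
vertices. The first $k$ endpoints are attached one each to
$D_0,\dots,D_{1-k}$, and the last $k$ one each to $D_0,\dots,D_{k-1}$.
In an FPL with this pairing, at least $k-|d|$ paths must meet $D_d$,
so its vertices lie on distinct paths. Two consecutive diagonals span
a zigzag, one end of which carries the endpoint attached to the longer
diagonal. On the rest of the zigzag the FPL must be the unique perfect
matching. Conversely, these matchings and the selected boundary edges
form an FPL with the required pairing. Being unique, it is invariant
under the half turn.
\end{proof}

\section{Further comments}
\label{sec:comments}

The method of fixed edges goes back to de~Gier~\cite{deG} and to
Caselli and Krattenthaler~\cite{CasKra}; the set $F$ and the quotient
graph are those of~\cite{Duc}. Formula~\eqref{eq:minors} is an analogue
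of Stembridge's sum of principal minors for cyclically symmetric plane
partitions~\cite[Lemma~2.4]{Ste}. The idea of obtaining consecutive
ratios from an explicit row reduction already appears in Kuperberg's
proof~\cite{Kup94}, where it is applied to matrices indexed by the
unit triangles.

The matrix $M$ is a triangular involution and $M^TM$ is the symmetric
Pascal matrix $B=\bigl(\binom{i+j}{i}\bigr)$, so $M^TK=B-\mathrm{Id}$,
also after truncation. This is why $q$ is, up to a scalar, the
eigenvector of~\cite[Theorem~A]{Cas}. A three-term relation equivalent
to ours is proved there from the hypergeometric equation. The same
remark shows that the truncation of $B-\mathrm{Id}$ of order $2n$ has
determinant $\pm A(n)^4$, a special case of an evaluation
in~\cite{CEKZ}.

Lastly, $g(1-x)$ is proportional to
$\sum_{j=0}^n\binom{n+j}{n}\binom{2n-j}{n}x^j$, and hence to the
polynomial counting alternating-sign matrices of size $n+1$ by the
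position of the $1$ in the first row~\cite{ZeiRef}. A three-term
relation also underlies Stroganov's derivation of that refined
count~\cite{Str}. Our proof does not use this coincidence, and we know
no bijective explanation for it.

\end{document}
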